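# Decay in non-cylindrical space-time sets: a short proof by doubling the variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoang and Ibragimov proved decay estimates for non-divergence parabolic equations in space-time sets whose cross-sections may move and grow. Their proof iterates a Landis-type Growth Lemma, with parameters tuned separately for each growth regime. We replace it by one inequality, proved by comparing $u(x,t)u(y,t)$ with an explicit function of $x_1-y_1$ and $t$. Their main theorems follow by evaluating an integral. The hypotheses are weaker than theirs, and several rates are better. Their asymptotic estimates for inhomogeneous problems follow as well.

## 1. Known and new results

### 1.1 Setting

Let $Q\subset\mathbb R^n\times(0,\infty)$ be open, with $Q\cap\{t<\tau\}$ bounded for every $\tau$. Assume that the cross-sections
$$D_t=\{x:(x,t)\in\overline Q\},\qquad t\ge0,$$
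are non-empty.

As in [HI], the *upper base* $\gamma(Q)$ consists of the points $(x,t)$ such that, for some $\varepsilon>0$, the cylinder $B_\varepsilon(x)\times(t-\varepsilon,t)$ lies in $Q$ and the cylinder $B_\varepsilon(x)\times(t,t+\varepsilon)$ misses $Q$. Put $\widetilde Q=Q\cup\gamma(Q)$. The *parabolic boundary* is $\Gamma=\overline Q\setminus\widetilde Q$.

We use only two geometric facts, both immediate from these definitions.

* **(G1)** The set $\overline Q\cap\{t\le\tau\}$ is compact for every $\tau$.
* **(G2)** If $(x,t)\in\widetilde Q$, then $B_\varepsilon(x)\times(t-\varepsilon,t]\subset\widetilde Q$ for some $\varepsilon>0$.

Consider the operator
$$Lu=u_t-\operatorname{tr}(A(x,t)D^2u)+b(x,t)\cdot\nabla u,$$
where $A$ is symmetric and, for constants $c_0>0$ and $M\ge 0$,
$$A\ge c_0\,\mathrm{Id},\qquad |b|\le M\qquad\text{in }\widetilde Q.$$
No regularity of the coefficients is assumed. Throughout, $u\in C(\overline Q)\cap C^{2,1}_{x,t}(\widetilde Q)$, where $u_t$ means the left derivative on $\gamma(Q)$. We write
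$$m(t)=\max_{x\in D_t}u^+(x,t).$$

We call $u$ a *subsolution on* $(s,t]$ if, at all times in $(s,t]$, we have $Lu\le0$ in $\widetilde Q$ and $u\le0$ on $\Gamma$. If this holds at all positive times, we call $u$ a *subsolution*.

### 1.2 The theorem of Hoang and Ibragimov

The paper [HI] makes three further assumptions. The first is an upper bound $\operatorname{tr}A\le M_1$. The second is a condition on the upper bases of the time-truncations of $Q$ [HI, Assumption 3.7(iv)]. The third bounds the diameter over a whole window of times:
$$\operatorname{diam}\bigcup_{\Phi(t)\le\tau\le t}D_\tau\le\rho(t)\qquad(t\ge T).\tag{1}$$

There are five regimes. In all of them $K,\delta,T>0$, and $T\ge e$ in B2 and B3.

| Case | Drift | $\rho(t)$ | $\Phi(t)$ | $\theta$ |
|---|---|---|---|---|
| Z1 | $M=0$ | $Kt^p,\ 0\le p<\frac12$ | $t-\delta t^{2p}$ | $1-2p$ |
| Z2 | $M=0$ | $K\sqrt t$ | $\delta t,\ \delta<1$ | see (3) |
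| B1 | bounded | $K$ | $t-\delta$ | $1$ |
| B2 | bounded | $K\sqrt{\ln t}$ | $t-\delta$ | $1-K^2/K_2^2$ |
| B3 | bounded | $K\ln t$ | $t-\delta t^z,\ 0<z<1$ | $1-z-K/K_3$ |

Here
$$K_2=\frac1{1+\delta}\sqrt{\frac{2c_0\delta}{\ln(1+1/\delta)}},\qquad K_3=\frac{c_0}{2(\ln4)(M_1+M+1)}.$$
In B2 and B3, $K$ is required to be small enough that $\theta>0$.

The following statement combines the main theorems of [HI] for zero drift and for bounded drift.

**Theorem A** ([HI, Theorems 5.2, 5.7 and 5.12]). *Let $u$ be a subsolution. In Cases Z1, B1, B2 and B3 there are $C,\nu>0$, independent of $u$, such that*
$$m(t)\le C\,m(T)\,e^{-\nu t^\theta}\qquad(t\ge T).\tag{2}$$
*In Case Z2,*
$$m(t)\le m(T)\,(t/\mu)^{-\theta}\qquad(t\ge T).\tag{3}$$
*Here $\mu>0$ depends only on $T,\delta$, and $\theta>0$ depends only on $K,c_0,M_1,T,\delta$. For all sufficiently small $K$ one has $\theta\ge \ln K/(4\ln\delta)$, so $\theta\to\infty$ as $K\to0$.*

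*If $Lu=0$ in $\widetilde Q$ and $u=0$ on $\Gamma\cap\{t>0\}$, the same estimates hold with $|u|$ in place of $u^+$.*

The proof in [HI] is the only earlier proof I know. It has four stages:

1. an analysis of the parabolic boundaries of the truncations of $Q$;
2. a maximum principle adapted to these truncations;
3. a Growth Lemma in the tradition of Landis [L], following the treatment of cylinders in [HI2];
4. an iteration in each regime, with suitably chosen time steps and poles for a Gaussian barrier.

As described in the introduction of [HI], earlier work of Cheremnykh used an explicit barrier for all times, at the cost of restrictions on the coefficients and on the shape of the boundary. For constant diffusion on moving intervals, see Allwright [A].

### 1.3 What is new

We drop the three further assumptions and keep only a bound on the diameter of each single cross-section.

**Theorem 1.** *Let $0\le s<t$ and let $u$ be a subsolution on $(s,t]$. Suppose that $\operatorname{diam}D_\tau\le\rho(\tau)$ on $[s,t]$, where $\rho$ is positive, nondecreasing and $C^1$. Then*
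$$m(t)\le\sqrt2\;m(s)\exp\Big(-\int_s^t\lambda(\tau)\,d\tau\Big),\qquad\text{where }\ \lambda=\frac{c_0}{\rho^2}\,e^{-M\rho/c_0}.\tag{4}$$

The proof, in Section 2, uses the derivative test at one maximum point and one explicit function. It needs no Growth Lemma, no iteration, no study of truncated sets, and no cited result.

Section 3 deduces all of Theorem A, with the following improvements.

* The cross-sections may move at any speed, and $A$ may be unbounded.
* In Z2 the exponent for small $K$ is $c_0/K^2$, in place of a multiple of $\ln(1/K)$.
* In B2 every $K>0$ and every $\theta\in(0,1)$ are allowed.
* In B3 every $K<c_0/M$ and every $\theta\in(0,1-MK/c_0)$ are allowed.

Section 4 deduces the asymptotic estimates of [HI] for inhomogeneous problems. Section 5 shows that (4) has the right form. Neither section is needed for Theorem A. We do not discuss the preliminary Theorem 5.1 of [HI], which has no diameter hypothesis and already has a direct proof.

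**Sources of the ideas.** Doubling the variables and comparing with a one-dimensional function is a classical method, going back to Kruzhkov; see Andrews and Clutterbuck [AC]. It is usually applied to the difference $u(x,t)-u(y,t)$. Our use of the product is the analytic form of symmetrization in probability: if two independent particles both survive in $D_t$, their distance is at most $\operatorname{diam}D_t$, wherever $D_t$ lies. The factor $\exp(-c\int\rho^{-2})$ is familiar from the adiabatic approximation for Brownian motion in an expanding cage [KR, BS].

## 2. Proof of Theorem 1

**Lemma 2.** *Let $u$ be a subsolution on $(s,t]$, and let $w(r,\tau)$ belong to $C^{2,1}(\mathbb R\times[s,t])$. Suppose that, whenever $s\le\tau\le t$ and $|r|\le\operatorname{diam}D_\tau$,*
$$w>0,\qquad w_{rr}\le0,\qquad w_\tau-2c_0w_{rr}-2M|w_r|\ge0,\qquad w\ge1\ \text{ if }\tau=s.\tag{5}$$
*Then $m(t)^2\le w(0,t)\,m(s)^2$.*

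*Proof.* Fix $\varepsilon>0$. By (G1), the function
$$\frac{u^+(x,\tau)\,u^+(y,\tau)}{e^{\varepsilon(\tau-s)}\,w(x_1-y_1,\tau)},\qquad s\le\tau\le t,\quad x,y\in D_\tau,$$
attains its maximum $N$. It suffices to show that $N\le m(s)^2$, since we may then take $x=y$, $\tau=t$ and let $\varepsilon\to0$.

Suppose that $N>m(s)^2$, and let $(x,y,\tau)$ be a maximum point. Then $\tau>s$, and $u(x,\tau)$ and $u(y,\tau)$ are both positive. Hence $(x,\tau)$ and $(y,\tau)$ lie in $\widetilde Q$. Consider the functions
$$U=u(x,\tau)\,u(y,\tau),\qquad W=Ne^{\varepsilon(\tau-s)}w(x_1-y_1,\tau),$$
and the operator
$$\mathcal L=\partial_\tau-\operatorname{tr}(A(x,\tau)D_x^2)-\operatorname{tr}(A(y,\tau)D_y^2)+b(x,\tau)\cdot\nabla_x+b(y,\tau)\cdot\nabla_y.$$

The function $U-W$ vanishes at our point. By (G2), it is nonpositive at all nearby points with the same or an earlier time. So at our point its spatial gradient vanishes, its spatial Hessian is nonpositive, and its left time derivative is nonnegative. Therefore $\mathcal L(U-W)\ge0$ there.

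On the other hand,
$$\mathcal LU=u(y,\tau)\,Lu(x,\tau)+u(x,\tau)\,Lu(y,\tau)\le0.$$
Also, $a_{11}\ge c_0$, $|b_1|\le M$ and (5) give
$$\mathcal LW\ge Ne^{\varepsilon(\tau-s)}\big(\varepsilon w+w_\tau-2c_0w_{rr}-2M|w_r|\big)>0.$$
This is a contradiction. ∎

Taking $w\equiv1$ shows that $m$ is nonincreasing for every subsolution.

*Proof of Theorem 1.* Define the even $C^2$ function $h$ by
$$h(0)=h'(0)=0,\qquad c_0h''(r)=e^{M|r|/c_0}.$$
Integrating once and twice gives
$$c_0h''-M|h'|=1,\qquad 0\le h(r)\le\frac{r^2}{2c_0}e^{M|r|/c_0}.$$
In particular, $\lambda(\tau)h(r)\le\frac12$ when $|r|\le\rho(\tau)$. Put
$$w(r,\tau)=E(\tau)\big(1-\lambda(\tau)h(r)\big),\qquad E(\tau)=2\exp\Big(-2\int_s^\tau\lambda\Big).$$
Then $w_{rr}\le0$, and $w\ge E/2>0$ when $|r|\le\rho(\tau)$, with $E(s)/2=1$. Since $\lambda'\le0$,
$$w_\tau-2c_0w_{rr}-2M|w_r|=E\big[-2\lambda(1-\lambda h)-\lambda'h+2\lambda\big]=E\,(2\lambda^2-\lambda')\,h\ge0.$$
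Lemma 2 gives $m(t)^2\le E(t)\,m(s)^2$, which is (4). ∎

## 3. Proof of Theorem A

Condition (1) implies $\operatorname{diam}D_t\le\rho(t)$ for $t\ge T$, and this is all we use of it. The assertion about $|u|$ follows by applying the estimates to $u$ and to $-u$.

**Cases Z1, B1, B2 and B3.** The function $\lambda(t)$ equals, respectively,
$$\frac{c_0}{K^2}\,t^{-2p},\qquad \frac{c_0e^{-MK/c_0}}{K^2},\qquad \frac{c_0e^{-MK\sqrt{\ln t}/c_0}}{K^2\ln t},\qquad \frac{c_0\,t^{-MK/c_0}}{K^2(\ln t)^2}.$$
In each case there is $c>0$ such that
$$\lambda(t)\ge c\,t^{\theta-1}\qquad(t\ge T).\tag{6}$$
This is clear in Z1 and B1. In B2 it holds for every $\theta<1$. In B3 it holds for every $\theta<1-MK/c_0$, which includes the tabulated value because $1/K_3>M/c_0$.

Inserting (6) into (4) gives (2), with $\nu=c/\theta$ and $C=\sqrt2\,e^{\nu T^\theta}$.

**Case Z2.** Here $\lambda(t)=\alpha/t$ with $\alpha=c_0/K^2$, so (4) reads
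$$m(t)\le\sqrt2\,m(T)\,(t/T)^{-\alpha}.\tag{7}$$
If $\alpha\ge\frac12$, then $\sqrt2\le2^\alpha$, and (3) holds with $\mu=2T$ and $\theta=c_0/K^2$. This exponent exceeds $\ln K/(4\ln\delta)$ for small $K$.

If $\alpha<\frac12$, it remains to absorb the factor $\sqrt2$ while keeping $\mu$ independent of $K$. Put $R=K\sqrt{2T}$, $\kappa=R/(c_0T)$ and $a=\kappa R$. On $[T,2T]$ take
$$w(r,\tau)=1+e^{-2a}\Big(1-e^{\kappa(r-R)+2c_0\kappa^2(\tau-T)}\Big).$$
For $|r|\le R$, the inner exponent is at most $2a$, and it is at most $0$ when $\tau=T$. Also $w_\tau=2c_0w_{rr}<0$. So (5) holds with $M=0$.

The number $\eta=\sqrt{w(0,2T)}=\sqrt{1-e^{-a}+e^{-2a}}$ is less than $1$. By Lemma 2 and monotonicity,
$$m(t)\le\eta\,m(T)\qquad(t\ge2T).$$
Choose $\beta\in(0,1)$ so small that $\eta^{1-\beta}2^{\beta/2}\le1$. The geometric mean of this bound and (7), with weights $1-\beta$ and $\beta$, gives
$$m(t)\le m(T)\,(t/T)^{-\alpha\beta}\qquad(t\ge2T).$$
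Since $m(t)\le m(T)$ on $[T,2T]$, estimate (3) holds with $\mu=2T$ and $\theta=\alpha\beta$. Theorem A is proved. ∎

**The intermediate rates.** The two other decay theorems of [HI] with a diameter hypothesis also follow by substitution.

(a) Suppose that $M=0$ and $\operatorname{diam}D_t\le\sqrt t/\varphi(t)$ for $t\ge T\ge e$, where $\varphi>0$ increases to infinity. Apply (4) on $[\sqrt t,t]$ with $\rho(\tau)=\sqrt\tau/\varphi(\sqrt t)$. This gives
$$m(t)\le\sqrt2\,m(T)\,t^{-c_0\varphi(\sqrt t)^2/2}\qquad(t\ge T^2).$$
For any $\mu_1>0$ and $\mu_0\in(0,1)$, the right side is eventually at most $m(T)\,t^{-\mu_1\ln\varphi(\mu_0\sqrt t)}$. This is the bound of [HI, Theorem 5.8].

(b) Suppose that $\operatorname{diam}D_t\le K\sqrt{\ln\ln t}$ for $t\ge T\ge e^e$. Then $\lambda(t)=(\ln t)^{-o(1)}$, which eventually exceeds $\delta^{-1}(\ln t)^{-\varepsilon}$ for any given $\delta,\varepsilon>0$. Hence
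$$m(t)\le C\,m(T)\exp\Big(-\frac1\delta\int_e^t(\ln\tau)^{-\varepsilon}d\tau\Big)\qquad(t\ge T),$$
with $C=C(c_0,M,K,T,\delta,\varepsilon)$. In [HI, Theorem 5.15] this rate is obtained for one particular $\varepsilon$.

## 4. Inhomogeneous problems

Suppose now that $Lu\le F(t)$ in $\widetilde Q$, where $F\ge0$ is continuous. Put
$$g(t)=\sup\{u^+(x,t):(x,t)\in\Gamma\},$$
with $\sup\emptyset=0$. As before, estimates for $|u|$ follow by treating $u$ and $-u$.

**Theorem 3.** *Let $\operatorname{diam}D_t\le\rho(t)$ on $[T,\infty)$, with $\rho$ positive, nondecreasing and $C^1$, and assume that $\int_T^\infty\lambda=\infty$. Let $\Phi$ be continuous, with $\Phi(t)<t$ and $\Phi(t)\to\infty$. For large $t$ put*
$$I(t)=\int_{\Phi(t)}^tF,\qquad J(t)=\int_{\Phi(t)}^t\lambda.$$
*Then, as $t\to\infty$,*
$$\limsup m\le\frac54\Big(\limsup g+\limsup I+2\limsup\frac IJ\Big).\tag{8}$$

*Proof.* We may assume that the three upper limits on the right are finite. Choose numbers $G$, $I_0$ and $B$ exceeding them, respectively.

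For large $t$, define $s=s(t)$ by $\int_s^t\lambda=2$. Then $s(t)\to\infty$. So, for large $t$, the function $u(x,\tau)-G-\int_s^\tau F$ is a subsolution on $(s,t]$. Since $\sqrt2\,e^{-2}<\frac15$, Theorem 1 gives
$$m(t)\le\tfrac15m(s)+G+\int_s^tF.$$

Put $t_0=t$ and $t_{j+1}=\Phi(t_j)$, and let $k$ be the first index with $t_{k+1}\le s$. It exists because $\tau-\Phi(\tau)$ has a positive minimum on $[s,t]$. For large $t$,
$$\int_s^tF\le I(t_k)+\sum_{j<k}I(t_j)\le I_0+B\int_{t_k}^t\lambda\le I_0+2B.$$
Thus, with $H=G+I_0+2B$, there is $t_*$ such that
$$m(t)\le\tfrac15m(s(t))+H\qquad(t\ge t_*).\tag{9}$$

For $t'\ge t_*$, the number $S=\sup_{[T,t']}m$ is finite by (G1). By (9) it satisfies $S\le\max\{\sup_{[T,t_*]}m,\ S/5+H\}$, which bounds $S$ independently of $t'$. So $m$ is bounded, and taking upper limits in (9) gives $\limsup m\le\frac54H$. ∎

Since $\lambda$ is nonincreasing, $J(t)\ge(t-\Phi(t))\lambda(t)$. We now apply this in the five regimes, in each of which $\int_T^\infty\lambda=\infty$.

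**Bounded drift.** Put $\omega=1-\theta$ in B1 and B2, and $\omega=K/K_3$ in B3. Then $\omega\ge0$, and (6) gives $J(t)\ge c\delta\,t^{-\omega}$. So for any function $\Lambda_*\ge g+I$, estimate (8) gives
$$\limsup_{t\to\infty}m(t)\le C\limsup_{t\to\infty}t^\omega\Lambda_*(t),$$
with $C$ independent of $u$.

This implies [HI, Theorem 6.5]. It also removes the monotonicity assumptions on $\Lambda_*$ made there, and the extra factor $\exp(\mu_*t^{z\theta})$ that appears there in Case B3.

**Zero drift.** Put $q=K^2/(c_0\delta)$ in Z1 and $q=K^2/(c_0(1-\delta))$ in Z2. Then $J\ge1/q$. From $e^x\ge ex$ we get $4^q\ge\max\{1,\frac{10}3q\}\ge\frac14+\frac52q$. Hence $\frac54(1+2q)\le1+4^q$, and (8) gives
$$\limsup m\le(1+4^q)\,(\limsup g+\limsup I).$$

This implies [HI, Theorem 6.3], including its explicit constant. That constant equals $1+4^{\bar\beta}$, where $\bar\beta=\max\{M_1,c_*\}/(2c_0)$ and $c_*$ is as follows.

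* In Z1, with $\delta_0^{1-2p}=\delta(1-2p)^{2p}$,
$$c_*=\frac{2K^2}{\delta_0}\big(1+(1-2p)\delta_0\big)^{2p}(T+2)^{2p/(1-2p)}\ge\frac{2K^2}{\delta}.$$
* In Z2, with a certain $T_0>0$,
$$c_*=2K^2\Big(T_0+\frac1{1-\delta}\Big)\ge\frac{2K^2}{1-\delta}.$$

In both cases $\bar\beta\ge q$.

## 5. Sharpness

Take $n=1$ and $A=c_0$.

**Without drift, the exponent in (4) is optimal up to an absolute factor.** Let $b=0$ and $Q=\{t>0,\ |x|<R(t)\}$, where $R\in C^1[0,\infty)$ is positive and $0\le RR'\le c_0$. Put
$$v=1-\frac{x^2}{R^2},\qquad E(t)=\exp\Big(-8c_0\int_0^tR^{-2}\Big),\qquad u=Ev^2.$$
Then $u=0$ on the lateral boundary, and
$$\frac{R^2}{E}\,Lu=-8c_0v^2+4v(1-v)RR'-c_0(8-12v)\le-8c_0(1-v)^2\le0.$$
With $\rho=2R$, this subsolution has $m(t)=\exp(-32\int_0^t\lambda)$. In particular, $K^{-2}$ is the correct order of the exponent in Z2 as $K\to0$.

**With drift, logarithmic growth is the borderline.** Let $M>0$ and $b=M\operatorname{sgn}x$. For $0<\kappa<M/c_0$ and $\varepsilon>0$, put
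$$u=1+\frac{M\kappa}{\varepsilon}\,t^{-\varepsilon}-t^{-1-\varepsilon}\cosh\kappa x.$$
Choose $t_0>1$ with $(1+\varepsilon)/t_0+c_0\kappa^2\le M\kappa$. For $t\ge t_0$,
$$t^{1+\varepsilon}Lu\le M\kappa\,\big(-1+\cosh\kappa x-|\sinh\kappa x|\big)\le0.$$
After a shift of time, $u$ is therefore a subsolution in the set $\{u>0,\ t>t_0\}$. The cross-sections of this set have diameter asymptotic to $2(1+\varepsilon)\kappa^{-1}\ln t$, while $u(0,t)\to1$.

So, under the condition $\operatorname{diam}D_t\le K\ln t$ for large $t$, decay can fail for every $K>2c_0/M$. Theorem 1 gives decay for every $K<c_0/M$.
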